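\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{numthm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lmm]{Definition}
\newtheorem{rmk}[lmm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eset}{\emptyset}
\newcommand{\prt}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\nd}{\mathrm d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Construction of Normal Crossings\\ Degenerations of Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
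\noindent
We give a short proof of the theorem of Tehrani and Zinger that compatible local
Hamiltonian torus actions degenerate a symplectic manifold to a normal crossings
symplectic variety. The total space is defined in one step as a set of orbits, and its
projection to~$\C$ is an average of monomials. This projection is a family of smoothings
on the entire total space, and each of its fibers over~$\R^+$ is symplectomorphic to
the original manifold, compact or not.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Semistable degenerations allow algebraic geometers to trade a smooth variety for a union of
simpler ones. The basic counterpart in symplectic topology is the symplectic cut of~\cite{L},
which uses a circle action near a separating hypersurface to break a symplectic manifold
into two pieces meeting along a divisor. Cuts by tori acting on the whole manifold appear
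in~\cite{LMTW}.

Tehrani and Zinger~\cite{TZ} start from a system of tori acting only on open subsets of
$(X,\om)$. They obtain $N$ pieces, a symplectic manifold~$\cZ$ in which these pieces form
a \textsf{simple crossings} (or \textsf{SC}) divisor, and a map from a neighborhood of this divisor
to~$\C$ which smooths it. This is the content of their main results, \cite[Theorems~1,2]{TZ};
see also the survey \cite[Section~5]{FMZ3}. The present note reproves both theorems in full,
including their versions for families. The only result of symplectic geometry that we take
for granted is symplectic reduction.

Let $[N]=\{1,\ldots,N\}$. The letters $I,J,K$ always denote nonempty subsets of~$[N]$. Put
$$\T_I=\Big\{g\in(S^1)^N:\ \prod_i g_i=1,\ g_i=1~\forall\,i\notin I\Big\}.$$
The dual of the Lie algebra of~$\T_I$ is $\R^I/\R(1,\ldots,1)$. Differences of the coordinates of
an element of this space are well-defined, and so are inequalities between them.
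The input for the construction is as follows.

\begin{dfn}[{\cite[Definition~1.1]{TZ}}]\label{Ham_dfn}
An \textsf{$N$-fold Hamiltonian configuration} $\sC=(U_I,\phi_I,\mu_I)_I$ for $(X,\om)$
consists of open sets~$U_I$ covering~$X$ and of $\T_I$-actions~$\phi_I$ on~$U_I$ with
moment maps~$\mu_I$. At each point $x\in U_I\cap U_J$, it is required that
\begin{enumerate}[label=(\alph*),nosep]
\item\label{a_it} one of the sets $I,J$ contain the other;
\item\label{b_it} $\mu_I(x)$ be the restriction of $\mu_J(x)$ to the Lie algebra of~$\T_I$
if $I\subset J$;
\item\label{c_it} $\mu_J(x)_i<\mu_J(x)_j$ if $i\in I\subset J$ and $j\in J-I$.
\end{enumerate}
\end{dfn}

\begin{dfn}[{\cite[Definition~1.2]{TZ}}]\label{Cut_dfn}
Such a tuple is a \textsf{cutting configuration} if for all $K\subset I$ the subtorus
$\T_K\subset\T_I$ acts freely on
\begin{equation}\label{cut_e}
\big\{x\in U_I:\ \mu_I(x)_k=\mu_I(x)_{k'}~\forall\,k,k'\in K,\ \
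\mu_I(x)_k<\mu_I(x)_j~\forall\,k\in K,\,j\in I-K\big\}.
\end{equation}
\end{dfn}

The proof in~\cite{TZ}, which is the only one we know of, has two long stages.
In \cite[Section~4]{TZ}, $\cZ$ is glued from $2^N-1$ symplectic quotients, and a chain of
point-set lemmas about subsets of $X\times\C$ shows that the outcome is Hausdorff and that the
pieces are closed in it. In \cite[Section~5]{TZ}, the map to~$\C$ is assembled from local
functions $f_I\prod_{i\in I}z_i$. The factors~$f_I$ are found by repeatedly shrinking the cover
and extending, and derivative estimates then locate a neighborhood of the divisor in which the
fibers are smooth and symplectic. We replace each stage by one observation.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The space $\cZ$ can be written down at once as a set of orbits. The symplectic quotients
are then charts of an existing set, and there is no gluing relation to verify.
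The Hausdorff property holds because the graphs of the overlap maps are given by closed conditions.
\item The monomials $\prod_{i\in I}z_i$ of different charts have the same argument, and their
absolute values all increase along a natural family of rays in~$\cZ$. These two properties force
the fibers to be symplectic, and they survive convex combinations. Thus, for a suitable partition of
unity~$(\rho_I)_I$ on~$X$, the map to~$\C$ can be taken to be
$$\pi=\sum_I\rho_I(x)\prod_{i\in I}z_i\,.$$
\end{enumerate}
No estimate is needed and $\cZ$ is never shrunk. As a by-product, $\pi$ is a family of smoothings on
all of~$\cZ$ and every fiber over~$\R^+$ is symplectomorphic to~$X$. These two conclusions
are obtained in \cite[Proposition~6.2]{TZ} in the special case $U_{[N]}=X$.

Several ingredients below come from~\cite{TZ} and are reproved here: maximal configurations,
the local quotients and the extension maps between them, the formulas for the collapsing map and for the
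induced actions, and the use of graphs with constant arguments to identify the fibers.
Monotonicity along rays is used there for a single monomial, in the special case just mentioned.
Defining a cut space globally and only afterwards giving it charts by local reductions is
the approach of~\cite{KL} to toric manifolds; see also~\cite{K}. A related cut by locally defined
tori, along a polyhedral decomposition, is studied through neck stretching in~\cite{VW}.

Section~\ref{notation_sec} fixes terminology. Section~\ref{setup_sec} describes a configuration
point by point and states Theorems~\ref{cut_thm} and~\ref{smooth_thm}.
They are proved in Sections~\ref{cut_sec} and~\ref{smooth_sec}, respectively.
We do not revisit the applications to global torus actions in \cite[Section~6]{TZ}.

\section{Notation and terminology}
\label{notation_sec}

The notions in this section are those of \cite{FMZ1,FMZ2} and \cite[Section~2]{TZ}.
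Manifolds are Hausdorff and second countable.

\subsection{Simple crossings divisors and smoothings}

An \textsf{SC symplectic divisor} in a symplectic manifold~$\cZ$ is a finite transverse collection
$\{X_i\}$ of closed codimension~2 submanifolds with two properties.
Every intersection $X_I=\bigcap_{i\in I}X_i$ is symplectic, and the natural isomorphism from
its normal bundle to the sum of the normal bundles of the~$X_i$ with $i\in I$ respects the symplectic
orientations.

An \textsf{$N$-fold SC symplectic configuration} is a tuple $(X_I)_I$ of symplectic manifolds such that
for each~$i$ the collection $\{X_{ij}\}_{j\ne i}$ is an SC symplectic divisor in~$X_i$, whose
intersections, with the induced forms, are the~$X_I$ with $I\ni i$. Joining the~$X_i$ along the~$X_{ij}$
gives the associated \textsf{SC symplectic variety}~$X_\eset$. Its singular locus is
$X_\prt=\bigcup_{i\neq j}X_{ij}$.

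Suppose $X_\eset=X_1\cup\ldots\cup X_N$ is an SC symplectic divisor in~$\cZ$.
A \textsf{one-parameter family of smoothings} of~$X_\eset$ is a smooth map~$\pi$ from an open
neighborhood of~$X_\eset$ onto a disk around $0\in\C$ such that $\pi^{-1}(0)=X_\eset$,
$\pi$ is a submersion outside~$X_\prt$, and all other fibers are symplectic submanifolds.
We allow the disk to be~$\C$; one can always restrict to the preimage of a smaller disk.

\subsection{Families}

Let $B$ be a manifold, possibly with boundary. A \textsf{family of manifolds} over~$B$ is a submersion
$Y\lra B$ such that $\prt Y$ is the preimage of~$\prt B$. We denote by $Y|_t$ its fiber over $t\in B$.
A \textsf{family of symplectic manifolds} carries in addition a smooth 2-form on the vertical tangent
bundle which is symplectic on every fiber. Such a form extends to a 2-form on~$Y$ by means of any projection
of~$TY$ onto the vertical bundle; the extension plays no role.

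A family of SC symplectic configurations is a tuple of families $X_I\lra B$ of symplectic manifolds,
with $X_I$ a subfamily of~$X_i$ for $i\in I$, which is an SC symplectic configuration over each~$t$.
A family of Hamiltonian (or cutting) configurations for $X\lra B$ consists of open subsets $U_I\subset X$,
smooth fiber-preserving actions~$\phi_I$, and smooth maps~$\mu_I$ which form such a configuration over
each~$t$. A family of one-parameter families of smoothings is a smooth map from an open subset of
a family $\cZ\lra B$ to~$\C$ which is a one-parameter family of smoothings over each~$t$.

Two one-parameter families of smoothings of $X_\eset\subset\cZ$ represent the same
\textsf{germ of deformation equivalence classes} if, after restriction to smaller neighborhoods
of~$X_\eset$, they are the ends of a family over~$[0,1]$.
A collection $(\fh_t)_{t\in B}$ of such germs is \textsf{continuous} if it is represented by
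a family near each point of~$B$.

\section{Main setup and output}
\label{setup_sec}

From now on, $(X,\om)$ is a family of nonempty symplectic manifolds over~$B$.
Tangent spaces, forms, moment maps, submersions, and symplectomorphisms are understood fiberwise.
Openness, continuity, and smoothness refer to total spaces. With this convention, the proofs read
exactly as they do when $B$ is a point.

\subsection{Torus actions and reduction}
\label{red_subs}

A \textsf{moment map} for an action of a torus~$\T$ on $(Y,\om)$ is an invariant map~$\mu$ to the dual of
its Lie algebra such that $\om(\xi_Y,\cdot)=-\nd\langle\mu,\xi\rangle$ for every generating
vector field~$\xi_Y$. For the rotation of $(\C,\om_\C)$, we can take $\mu(z)=|z|^2/2$.

We use the following form of the Symplectic Reduction Theorem \cite{Me,MW}; see \cite[Theorem~23.1]{CdS}.
\emph{If $\T$ acts freely on $L=\mu^{-1}(0)$, then $\mu$ is a submersion along~$L$,
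the map $L\lra L/\T$ is a principal bundle over a manifold of dimension $\dim Y-2\dim\T$, and
$\om|_L$ is the pullback of a unique symplectic form on~$L/\T$.}
This also applies to a fiber-preserving action on a family. Indeed, $\mu$ is a submersion along~$L$ in
each fiber, so $L$ is a family of manifolds by the Implicit Function Theorem. So is its quotient by the free
action. The reduced forms depend smoothly on~$t$, since they are pullbacks of~$\om$ by local sections of
$L\lra L/\T$.

\subsection{Configurations point by point}
\label{conf_subs}

Let $\sC$ be a family of Hamiltonian configurations for~$X$. A subset $Y\subset X$ is
\textsf{$\sC$-invariant} if each $Y\cap U_I$ is $\T_I$-invariant. An \textsf{invariant refinement}
is an open cover of~$X$ by $\T_I$-invariant sets $U_I'\subset U_I$.
The conditions of Definitions~\ref{Ham_dfn} and~\ref{Cut_dfn} are inherited when $\sC$ is restricted
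to an invariant refinement or to a $\sC$-invariant symplectic submanifold.

\begin{lmm}\label{agree_lmm}
If $I\subset J$, $x\in U_I\cap U_J$, and $g\in\T_I$, then $\phi_I(g;x)=\phi_J(g;x)$.
In particular, $U_I\cap U_J$ is $\T_I$-invariant.
\end{lmm}

\begin{proof}
Write $g=\exp\xi$. By~\ref{b_it}, the vector fields generated by~$\xi$ under the two actions
agree on $U_I\cap U_J$. The set of $\tau\in\R$ with $\phi_I(\exp\tau\xi;x)=\phi_J(\exp\tau\xi;x)$
is thus open, by the uniqueness of integral curves. It is also closed and contains~$0$.
\end{proof}

We can therefore write all the actions as $x\mapsto gx$. By~\ref{a_it}, for each $x\in X$ there is
a largest set $M(x)\subset[N]$ with $x\in U_{M(x)}$. Let $\nu(x)\in\R^{M(x)}$ be the representative
of $\mu_{M(x)}(x)$ whose smallest coordinate is~$0$, and let
$$m(x)=\big\{i\in M(x):\ \nu_i(x)=0\big\}.$$

\begin{lmm}\label{nu_lmm}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
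\item\label{rep_it} If $x\in U_I$, then $(\nu_i(x))_{i\in I}$ represents $\mu_I(x)$ and
\begin{equation}\label{segment_e}
I\subset M(x),\qquad \nu_i(x)<\nu_j(x)\quad\forall\,i\in I,\ j\in M(x)-I.
\end{equation}
In particular, $m(x)\subset I$. For $i,j\in I$, the function $\nu_j-\nu_i$ is smooth on~$U_I$ and
$\nu_i$ is continuous on~$U_I$.
\item\label{inv_it} If $x\in U_I$ and $g\in\T_I$, then $M(gx)=M(x)$ and $\nu(gx)=\nu(x)$.
\item\label{free_it} $\sC$ is a family of cutting configurations if and only if each $x\in X$ has trivial
stabilizer in~$\T_{m(x)}$.
\end{enumerate}
\end{lmm}

\begin{proof}
The first claim is \ref{b_it} and~\ref{c_it} with $J=M(x)$; it gives
$\nu_i=\max_{k\in I}((\mu_I)_i-(\mu_I)_k)$ on~$U_I$. Lemma~\ref{agree_lmm} gives
$M(gx)\supset M(x)$, and equality follows by symmetry. Since $\mu_{M(x)}$ is invariant, this proves
the second claim. The third holds because the set~\eqref{cut_e} is $\{x\in U_I:m(x)=K\}$.
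\end{proof}

We call $\sC$ \textsf{maximal} if, conversely, \eqref{segment_e} implies that $x\in U_I$.
This agrees with the notion in \cite[Section~3.2]{TZ}.

\begin{lmm}\label{max_lmm}
Every family of cutting configurations is the restriction of a canonical maximal one to an invariant
refinement. The two have the same functions $M,\nu,m$.
\end{lmm}

\begin{proof}
Let $\widehat U_I\supset U_I$ be the set of points satisfying~\eqref{segment_e}.
By Lemma~\ref{nu_lmm}\ref{rep_it}, it is the union over $J\supset I$ of the open $\T_I$-invariant sets
$$\big\{x\in U_J:\ \nu_i(x)<\nu_j(x)~\forall\,i\in I,\,j\in J-I\big\}.$$
By Lemma~\ref{agree_lmm}, the $\T_I$-actions on these sets agree on the overlaps. They have the common
moment map represented by~$(\nu_i)_{i\in I}$. The conditions \ref{b_it} and~\ref{c_it} are now immediate.
If $x\in\widehat U_I\cap\widehat U_J$, $i\in I-J$, and $j\in J-I$, then $\nu_i(x)<\nu_j(x)<\nu_i(x)$;
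this proves~\ref{a_it}. The functions $M,\nu,m$ have not changed, and so
Lemma~\ref{nu_lmm}\ref{free_it} applies.
\end{proof}

\subsection{Induced degenerations}

The regions into which $X$ is cut and their boundaries are
$$U_i^\le=\{x\in X:\ i\in m(x)\},\qquad \prt U_i^\le=\{x\in U_i^\le:\ |m(x)|\ge2\}.$$

\begin{numthm}[{\cite[Theorem~1]{TZ}}]\label{cut_thm}
Let $(X,\om)$ be a family of symplectic manifolds over~$B$. A family~$\sC$ of $N$-fold cutting
configurations for~$X$ determines the following objects.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item A family $(\cZ,\om_\cZ)$ of symplectic manifolds over~$B$.
\item A family $(X_I)_I$ of $N$-fold SC symplectic configurations with $X_\eset\subset\cZ$, such that
each $X_\eset|_t$ is an SC symplectic divisor in~$\cZ|_t$.
\item A continuous map $q\colon X\lra X_\eset$ over~$B$ which, for every~$i$, takes $\prt U_i^\le$ onto
$X_i\cap X_\prt$ and takes $U_i^\le-\prt U_i^\le$ symplectomorphically onto $X_i-X_\prt$.
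\item A family $\sC_\cZ$ of $N$-fold Hamiltonian configurations for~$\cZ$ whose restriction to
$\cZ-X_\prt$ is a family of cutting configurations.
\end{enumerate}
If $X|_t$ is compact, then every $X_I|_t$ is compact.
\end{numthm}

\begin{numthm}[{cf.~\cite[Theorem~2]{TZ}}]\label{smooth_thm}
In the setting of Theorem~\ref{cut_thm}, $\sC$ determines a continuous family $(\fh_t)_{t\in B}$ of germs of
deformation equivalence classes of one-parameter families of smoothings of $X_\eset|_t$ in~$\cZ|_t$.
For each~$t$, there are a representative $\pi_t\colon\cZ|_t\lra\C$ of~$\fh_t$ and a restriction
$\sC_{\cZ;t}'$ of $\sC_\cZ|_t$ to an invariant refinement with the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{fib_it} For every $\la\in\C$, $\sC'_{\cZ;t}$ restricts to a Hamiltonian configuration for
$\pi_t^{-1}(\la)$. This is a cutting configuration if $\la\ne0$.
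\item\label{sympl_it} For every $\la\in\R^+$, there is a canonical symplectomorphism
$F_\la\colon X|_t\lra\pi_t^{-1}(\la)$.
\item\label{iso_it} If $X|_t$ is compact or $\sC|_t$ is maximal, then each $F_\la$ identifies the restriction
of~$\sC|_t$ to an invariant refinement with the restriction of~$\sC'_{\cZ;t}$ to $\pi_t^{-1}(\la)$.
\end{enumerate}
\end{numthm}

For the singular fiber, \ref{fib_it} means that $\sC'_{\cZ;t}$ restricts to each~$X_I|_t$.
In~\ref{sympl_it}, ``canonical'' means determined by~$\pi_t$.
Theorem~\ref{smooth_thm} contains \cite[Theorem~2]{TZ}. There, $\pi_t$ is a family of smoothings only
near $X_\eset|_t$, and the fibers are identified with~$X|_t$ for compact~$X|_t$ and small~$\la$.

\section{Proof of Theorem~\ref{cut_thm}}
\label{cut_sec}

We replace $\sC$ by the maximal configuration of Lemma~\ref{max_lmm}; this does not affect
$U_i^\le$ or~$\prt U_i^\le$. Whether $x$ lies in~$U_I$ now depends only on $M(x)$ and~$\nu(x)$, and
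$x\in U_{m(x)}$ for every~$x$. The four parts of the theorem are Proposition~\ref{Z_prp} and
Lemmas~\ref{div_lmm}, \ref{q_lmm}, and~\ref{ham_lmm}. No choices are made in this section.

\subsection{The local quotients}

For $x\in X$, $j\in M(x)$, and $s\ge0$, let
$$r_j(x,s)=\sqrt{2\big(s+\nu_j(x)\big)}\,.$$
The torus $\T_I$ acts on $(U_I\times\C^I,\om\oplus\om_{\C^I})$ by
\begin{equation}\label{action_e}
g(x,z)=(gx,g^{-1}z),
\end{equation}
with the moment map represented by $(\nu_i(x)-|z_i|^2/2)_{i\in I}$. Its zero set is
$$L_I=\big\{(x,z)\in U_I\times\C^I:\ \exists\,s\ge0\ \text{ s.t. }\ |z_i|=r_i(x,s)~\forall\,i\in I\big\}.$$
Here $s=\min_{i\in I}|z_i|^2/2$ is determined by~$z$. For $V\subset U_I$, we denote by $L_I|_V$ the part
of~$L_I$ with $x\in V$.

\begin{lmm}\label{free_lmm}
The action of $\T_I$ on~$L_I$ is free.
\end{lmm}

\begin{proof}
If $i\in I-m(x)$, then $z_i\ne0$. An element fixing $(x,z)$ thus lies in~$\T_{m(x)}$, and
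it is trivial by Lemma~\ref{nu_lmm}\ref{free_it}.
\end{proof}

By Section~\ref{red_subs}, $Q_I=L_I/\T_I$ is a family of symplectic manifolds with $\dim Q_I=\dim X+2$.

Suppose $I\subset J$ and $(x,z)\in L_I|_{U_I\cap U_J}$. The \textsf{extension} $(x,z^J)\in L_J$ of $(x,z)$
is obtained by appending to~$z$ the coordinates
\begin{equation}\label{ext_e}
z_j=r_j(x,s)=\sqrt{|z_i|^2+2(\nu_j-\nu_i)(x)}\,,\qquad j\in J-I,
\end{equation}
where $i\in I$ is arbitrary. By Lemma~\ref{nu_lmm}\ref{rep_it}, these are positive smooth
$\T_I$-invariant functions on $L_I|_{U_I\cap U_J}$.

\subsection{The ambient space}

Consider the pairs $(x,z)$ with $x\in X$ and $(x,z)\in L_{M(x)}$. By Lemma~\ref{nu_lmm}\ref{inv_it},
they are partitioned by the orbits
$$[x,z]=\T_{M(x)}\cdot(x,z).$$
\emph{We define $\cZ$ to be the set of these orbits.} It comes with a map to~$B$. By maximality, the
condition $x\in U_I$ depends only on~$[x,z]$. Let
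$$\cZ_I=\big\{[x,z]\in\cZ:\ x\in U_I\big\},\qquad
p_I\colon L_I\lra\cZ_I,\quad p_I(x,z)=\big[x,z^{M(x)}\big].$$
We will repeatedly use the fact that for $I\subset J$ the projection
\begin{equation}\label{gauge_e}
\T_J\lra(S^1)^{J-I}\quad\text{is surjective with kernel }\T_I.
\end{equation}

\begin{lmm}\label{chart_lmm}
The map $p_I$ induces a bijection $Q_I\lra\cZ_I$.
\end{lmm}

\begin{proof}
If $[x,z]\in\cZ_I$, the coordinates $z_j$ with $j\in M(x)-I$ are nonzero by~\eqref{segment_e}.
By~\eqref{gauge_e}, the representatives of $[x,z]$ for which they are positive form exactly one
$\T_I$-orbit. These representatives are the extensions of the points of $p_I^{-1}([x,z])$.
\end{proof}

\begin{prp}\label{Z_prp}
There is a unique structure of a family of symplectic manifolds on~$\cZ$ for which each $\cZ_I$ is open
and each bijection $Q_I\lra\cZ_I$ is a symplectomorphism.
\end{prp}

\begin{proof}
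The finitely many sets $\cZ_I$ cover~$\cZ$, and $\cZ_I$ is disjoint from~$\cZ_J$ unless $I$ and~$J$ are nested.
Let $I\subset J$. The overlap $\cZ_I\cap\cZ_J$ corresponds to the open subsets of~$Q_I$ and~$Q_J$ lying
over $U_I\cap U_J$. Since $p_I(x,z)=p_J(x,z^J)$, the bijection between these subsets is induced by the
extension map and so is smooth. The appended coordinates~\eqref{ext_e} are real and thus contribute
nothing to the pullback of~$\om_{\C^J}$. The bijection therefore preserves the symplectic forms.
As the dimensions are equal, it is a diffeomorphism.

It remains to check that $\cZ$ is Hausdorff, i.e.~that the graph of each overlap map is closed in
$Q_I\times Q_J$. This graph is the image of the closed set
$$\big\{\big((x,z),(x',z')\big)\in L_I\times L_J:\ x'=x,\ \ z_i'=z_i~\forall\,i\in I,\ \
z_j'\in\R^{\ge0}~\forall\,j\in J-I\big\}$$
under the quotient map by the compact group $\T_I\times\T_J$, which is a closed map.
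\end{proof}

\subsection{The divisor and the collapsing map}

Define
$$X_K=\big\{[x,z]\in\cZ:\ K\subset M(x),\ z_k=0~\forall\,k\in K\big\}.$$
Thus, $X_K=\bigcap_{k\in K}X_k$. Let $X_\eset=X_1\cup\ldots\cup X_N$.

\begin{lmm}\label{div_lmm}
The tuple $(X_K)_K$ is a family of SC symplectic configurations, and $\{X_i|_t\}$ is an SC symplectic
divisor in~$\cZ|_t$ for every~$t$.
\end{lmm}

\begin{proof}
The preimage $p_I^{-1}(X_K)$ is empty unless $K\subset I$. If $K\subset I$, it is the zero set $L_{I;K}$
of the map $z_K=(z_k)_{k\in K}\colon L_I\lra\C^K$. In particular, $X_K$ is closed.

At a point of~$L_{I;K}$, the differentials $\nd|z_k|^2$ with $k\in K$ vanish, and so the coordinate
subspace~$\C^K$ is tangent to~$L_I$. Thus, $z_K$ is a submersion there, $L_{I;K}$ is a subfamily of~$L_I$, and
$TL_I=TL_{I;K}\oplus\C^K$. This splitting is orthogonal with respect to $\om\oplus\om_{\C^I}$, and
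its first summand contains the tangent space of the orbit. Hence $X_K$ is a subfamily of~$\cZ$, and
at each $y\in X_K$ there is an $\om_\cZ$-orthogonal splitting
$$T_y\cZ=T_yX_K\oplus\C^K\qquad\text{with}\quad T_yX_k=T_yX_K\oplus\C^{K-k}\quad\forall\,k\in K.$$
It follows that $T_yX_K$ is symplectic and that $(T_y\cZ,(T_yX_k)_{k\in K})$ is symplectically isomorphic to
a standard complex vector space with $|K|$ of its coordinate hyperplanes. This gives the transversality and
orientation conditions, both for $\{X_i\}$ in~$\cZ$ and for $\{X_{ij}\}_{j\ne i}$ in~$X_i$.
\end{proof}

\begin{lmm}\label{q_lmm}
The map
$$q\colon X\lra X_\eset,\qquad q(x)=\big[x,\big(r_j(x,0)\big)_{j\in M(x)}\big],$$
has the properties in Theorem~\ref{cut_thm}(3). If $X|_t$ is compact, then so is each $X_K|_t$.
\end{lmm}

\begin{proof}
On $U_I$, $q(x)=p_I(x,(r_i(x,0))_{i\in I})$; thus, $q$ is continuous. If $[x,z]\in X_k$, then $s=0$ and
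all coordinates other than $z_k=0$ can be made nonnegative by~\eqref{gauge_e}. Thus, $q$ is onto.
Since $q(x)\in X_K$ exactly when $K\subset m(x)$, it takes $\prt U_i^\le$ onto $X_i\cap X_\prt$ and
$U_i^\le-\prt U_i^\le$ onto $X_i-X_\prt$. By maximality, $U_i^\le-\prt U_i^\le=U_{\{i\}}$.
On this set, $q$ is the symplectic embedding $x\mapsto(x,0)$ into the chart $Q_{\{i\}}=U_{\{i\}}\times\C$.
The last claim holds because $X_K|_t$ is a closed subset of $q(X|_t)$.
\end{proof}

\subsection{The induced actions}

\begin{lmm}\label{ham_lmm}
The open sets $\cZ_I$, with the $\T_I$-actions and the maps
\begin{equation}\label{CZ_e}
g\cdot[x,z]=[gx,z],\qquad \mu_{\cZ;I}([x,z])=\mu_I(x),
\end{equation}
form a family $\sC_\cZ$ of Hamiltonian configurations for~$\cZ$. Each $X_K$ is $\sC_\cZ$-invariant, and
the restriction of~$\sC_\cZ$ to $\cZ-X_\prt$ is a family of cutting configurations.
\end{lmm}

\begin{proof}
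The action of $\T_I$ on the first factor of $U_I\times\C^I$ preserves~$L_I$ and commutes
with~\eqref{action_e}. Its moment map $\mu_I(x)$ is invariant under~\eqref{action_e}.
The two thus descend to a Hamiltonian action and its moment map on~$Q_I$, given by~\eqref{CZ_e}.
This action preserves each $X_K\cap\cZ_I$. The conditions \ref{a_it}--\ref{c_it} at~$[x,z]$ are the same as
at~$x$, and $m([x,z])=m(x)$.

Suppose $g\in\T_{m(x)}$ fixes $[x,z]\notin X_\prt$. Then $(gx,z)=(hx,h^{-1}z)$ for some $h\in\T_{M(x)}$.
At most one coordinate of~$z$ vanishes, and so $h=1$. Thus, $gx=x$ and $g=1$.
The last claim now follows from Lemma~\ref{nu_lmm}\ref{free_it}.
\end{proof}

\section{Proof of Theorem~\ref{smooth_thm}}
\label{smooth_sec}

We continue with the maximal configuration~$\sC$ and the notation of Section~\ref{cut_sec}.
Section~\ref{adapted_subs} singles out a convex set of maps $\cZ\lra\C$ and shows that all its elements
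are families of smoothings. Section~\ref{exist_subs} exhibits an element of this set which is invariant
under the local actions.

\subsection{Rays and adapted maps}
\label{adapted_subs}

For $x\in X$ and $u\in(S^1)^{M(x)}$, we call the curve
$$\R^{\ge0}\lra\cZ,\qquad s\longmapsto\big[x,\big(u_j\,r_j(x,s)\big)_{j\in M(x)}\big],$$
a \textsf{ray}. It meets $X_\eset$ exactly at $s=0$. The ray with $u=1$ is the \textsf{positive ray} over~$x$.
For $g\in\T_{M(x)}$, the pairs $(x,u)$ and $(gx,g^{-1}u)$ determine the same ray.

\begin{dfn}\label{adapted_dfn}
A smooth map $\pi\colon\cZ\lra\C$ is \textsf{adapted} if
\begin{enumerate}[label=(A\arabic*),nosep]
\item\label{A1_it} for every $I$, $\pi\circ p_I=f_I\prod_{i\in I}z_i$ for some smooth function
$f_I\colon L_I\lra\R^+$;
\item\label{A2_it} along every ray, $|\pi|$ has positive derivative for $s>0$ and tends to~$\infty$ with~$s$.
\end{enumerate}
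\end{dfn}

By~\eqref{ext_e}, the monomials of two charts differ on the overlap by a positive smooth factor.
It is thus enough to check~\ref{A1_it} in one chart around each point of~$\cZ$.
By~\ref{A1_it}, any two adapted maps have the same argument, and so
$$\big|(1-\tau)\pi_0+\tau\pi_1\big|=(1-\tau)|\pi_0|+\tau|\pi_1|\qquad\forall\,\tau\in[0,1].$$
Therefore, \emph{the adapted maps form a convex set}.

\begin{prp}\label{adapted_prp}
An adapted map $\pi$ restricts to a one-parameter family $\cZ|_t\lra\C$ of smoothings of~$X_\eset|_t$ for
every~$t$. For $\la\in\R^+$, the positive ray over $x\in X$ meets $\pi^{-1}(\la)$ at a single point
$F_\la(x)$, and $F_\la\colon X\lra\pi^{-1}(\la)$ is a symplectomorphism.
\end{prp}

\begin{proof}
By~\ref{A1_it}, $\pi^{-1}(0)=X_\eset$. At a point of~$L_I$ where $z_k$ is the only vanishing coordinate,
$\nd(\pi\circ p_I)$ is a nonzero multiple of~$\nd z_k$. The latter is onto by the proof of
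Lemma~\ref{div_lmm}. Thus, $\pi$ is a submersion along $X_\eset-X_\prt$.

Fix $i\in I$ and consider the open set
$$D=\big\{(x,w)\in U_I\times\C:\ |w|^2>2\nu_i(x)\big\}.$$
Define $\sigma\colon D\lra\cZ_I-X_\eset$ by $\sigma(x,w)=p_I(x,z)$, where
$$z_i=w,\qquad z_j=\sqrt{|w|^2+2(\nu_j-\nu_i)(x)}>0\quad\forall\,j\in I-i.$$
This smooth map is a bijection by~\eqref{gauge_e}. Since the coordinates $z_j$ with $j\ne i$ are real,
$\sigma^*\om_\cZ=\om\oplus\om_\C$. Thus, $\sigma$ is a symplectomorphism.

By~\ref{A1_it}, $\pi(\sigma(x,w))$ has the same argument as~$w$. If $x$ and this argument are fixed and
$|w|$ increases, then $\sigma(x,w)$ runs through the part $s>0$ of a ray.
By~\ref{A2_it}, $|\pi(\sigma(x,w))|$ then increases from~$0$ to~$\infty$ with positive derivative. Hence
$$D\lra U_I\times\C^*,\qquad (x,w)\longmapsto\big(x,\pi(\sigma(x,w))\big),$$
is a diffeomorphism. In particular, $\pi$ is a submersion outside~$X_\eset$ and maps each $\cZ|_t$ onto~$\C$.
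For $\la\neq0$, the fiber of $\pi\circ\sigma$ over~$\la$ is the graph of a smooth function
$w_\la\colon U_I\lra\la\R^+$. As its argument is constant, $w_\la^*\om_\C=0$. Therefore,
\begin{equation}\label{graph_e}
U_I\lra\pi^{-1}(\la)\cap\cZ_I,\qquad x\longmapsto\sigma\big(x,w_\la(x)\big),
\end{equation}
is a diffeomorphism pulling $\om_\cZ$ back to~$\om$. This proves the first claim.

If $\la\in\R^+$, then $F_\la$ is well-defined by \ref{A1_it} and~\ref{A2_it}, and \eqref{graph_e} is its
restriction to~$U_I$. Since $F_\la^{-1}(\cZ_I)=U_I$ for every~$I$, the second claim follows.
\end{proof}

\subsection{An invariant family of smoothings}
\label{exist_subs}

\begin{lmm}\label{pou_lmm}
There are an invariant refinement $(U_I')_I$ and smooth functions $\rho_I\colon X\lra[0,1]$ with
$\sum_I\rho_I=1$ such that $\supp\rho_I\subset U_I$, $\rho_I|_{U_I}$ is $\T_I$-invariant, and
\begin{equation}\label{pou_e}
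\rho_I|_{U_J'}=0\qquad\text{unless}\quad I\supset J.
\end{equation}
If $X$ is compact and $(V_I)_I$ is any invariant refinement, we can arrange that $U_I'\subset V_I$.
\end{lmm}

\begin{proof}
Call a smooth function $\chi\colon X\lra[0,1]$ an \textsf{$I$-cutoff} if its support in~$X$ lies in~$U_I$
and $\chi|_{U_I}$ is $\T_I$-invariant. Suppose $A\subset V\subset U_I$ are $\T_I$-invariant, with $A$ closed
in~$X$ and $V$ open. We claim that some $I$-cutoff supported in~$V$ equals~$1$ near~$A$.
For an open set $W\subset U_I$, the invariant set $W^\flat=\{x\in U_I:\T_Ix\subset W\}$ is open because $\T_I$
is compact. Choose an open set $W\supset A$ whose closure $\overline W$ in~$X$ lies in~$V$. Choose a smooth
function $X\lra[0,1]$ supported in~$W^\flat$ and equal to~$1$ on an open set $W_1\supset A$.
Its average over~$\T_I$ equals~$1$ on $W_1^\flat\supset A$ and vanishes outside~$W^\flat$.
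It thus extends by zero to an $I$-cutoff supported in~$\overline W$.

We next find $I$-cutoffs~$\chi_I$ such that the interiors $U_I'$ of the sets $\chi_I^{-1}(1)$ cover~$X$;
these interiors are automatically invariant. In the compact case, cover~$X$ by compact sets $C_I\subset V_I$
and apply the claim with $A=\T_IC_I$ and $V=V_I$. In general, let
$$S_I=\{x\in X:\ m(x)\supset I\}.$$
This set is closed, since $S_I\cap U_J$ is empty if $I\not\subset J$ and is the zero set of
$(\nu_i)_{i\in I}$ otherwise. We achieve $S_I\subset\bigcup_{J\supset I}U_J'$ by downward induction on~$I$.
If this has been done for all sets properly containing~$I$, then $m=I$ on the closed set
$$A=S_I-\bigcup_{J\supsetneq I}U_J'\,.$$
Thus, $A\subset U_I$ by maximality, and $A$ is $\T_I$-invariant because $m$ and these $U'_J$ are.
The claim with $V=U_I$ provides~$\chi_I$. As the sets $S_I$ cover~$X$, so do the sets~$U_I'$.

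Finally, the functions
$$\rho_I=\chi_I\prod_{J\supsetneq I}(1-\chi_J)$$
are $I$-cutoffs by Lemma~\ref{agree_lmm}. The sets $I$ with $\chi_I(x)\ne0$ form a chain by~\ref{a_it},
and so $\sum_I\rho_I$ telescopes to $1-\prod_I(1-\chi_I)=1$. On~$U_J'$, the factor $1-\chi_J$ kills~$\rho_I$
if $I\subsetneq J$, and $\chi_I=0$ if $I$ and~$J$ are not nested. This gives~\eqref{pou_e}.
\end{proof}

\begin{prp}\label{exist_prp}
Let $(U_I',\rho_I)_I$ be as in Lemma~\ref{pou_lmm}. The sets $\cZ_J'=p_J(L_J|_{U_J'})$ form an invariant
refinement for~$\sC_\cZ$. There is an adapted map~$\pi$ whose restriction to each~$\cZ_J'$ is invariant
under the $\T_J$-action~\eqref{CZ_e}.
\end{prp}

\begin{proof}
Call a representative $(x,z)$ of a point of~$\cZ$ \textsf{normalized} if $z_j>0$ for all $j\in M(x)-m(x)$.
By Lemma~\ref{chart_lmm} with $I=m(x)$, every point has a normalized representative, unique up
to~$\T_{m(x)}$. If $x\in U_J'$, then $J\supset m(x)$ and this representative is the extension of a point of
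$L_J|_{U_J'}$. Thus, the open invariant sets $\cZ_J'\subset\cZ_J$ cover~$\cZ$.

For $(x,z)\in L_{M(x)}$, let
$$P(x,z)=\sum_{I\subset M(x)}\rho_I(x)\prod_{i\in I}z_i\,.$$
Over $U_J'$, only the terms with $I\supset J$ contribute. Each of them is invariant under the
action~\eqref{action_e} of $\T_J\subset\T_I$. In particular, $P(x,z)$ is unchanged by~$\T_{m(x)}$, and we can define
$$\pi([x,z])=P(x,z)\qquad\text{for }(x,z)\text{ normalized}.$$
The extension of any point $(x,z)\in L_J|_{U_J'}$ can be normalized by an element of~$\T_J$,
which does not change~$P$. Therefore,
\begin{equation}\label{piloc_e}
\pi\big(p_J(x,z)\big)=\bigg(\sum_{I\supset J}\rho_I(x)\prod_{i\in I-J}r_i(x,s)\bigg)\prod_{j\in J}z_j
\qquad\forall\,(x,z)\in L_J|_{U_J'}\,,
\end{equation}
where a term with $x\notin U_I$ is read as~$0$.
By~\eqref{ext_e}, the product multiplying~$\rho_I$ is smooth and positive over $U_I\cap U_J'$.
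Since $\supp\rho_I\subset U_I$ and the weights add up to~$1$, the sum in~\eqref{piloc_e} is smooth
and positive. Thus, $\pi$ is smooth and satisfies~\ref{A1_it}. The right-hand side of~\eqref{piloc_e} does not
change if $x$ is replaced by~$gx$ with $g\in\T_J$; this is the asserted invariance.

Every ray is determined by a pair $(x,u)$ with $u_j=1$ for $j\notin m(x)$. Along it,
$$|\pi|=\sum_{I\subset M(x)}\rho_I(x)\prod_{i\in I}\sqrt{2\big(s+\nu_i(x)\big)}\,.$$
Each product has positive derivative for $s>0$ and tends to~$\infty$. This gives~\ref{A2_it}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth_thm}]
The construction of Section~\ref{cut_sec} commutes with restriction to a point $t\in B$.
By Propositions~\ref{adapted_prp} and~\ref{exist_prp}, the adapted maps on~$\cZ|_t$ form a nonempty convex set of
one-parameter families of smoothings. They thus represent a single germ~$\fh_t$, which depends only
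on~$\sC|_t$. An adapted map on the whole family~$\cZ$ represents all these germs at once, and so
$(\fh_t)_{t\in B}$ is continuous.

For the remaining claims, we can take $B=\{t\}$. Choose $(U_I',\rho_I)_I$ as in Lemma~\ref{pou_lmm}.
If $X$ is compact, we take $(V_I)_I$ there to be the cover of the configuration originally given.
Thus, $(U_I')_I$ refines the original cover in both cases of~\ref{iso_it}.
Let $\pi$ and $(\cZ_I')_I$ be as in Proposition~\ref{exist_prp}, and let $\sC_\cZ'$ be the restriction
of~$\sC_\cZ$ to $(\cZ_I')_I$. Every fiber of~$\pi$ and every~$X_K$ is $\sC_\cZ'$-invariant, and the fibers
over~$\C^*$ are disjoint from~$X_\prt$. Along with Lemma~\ref{ham_lmm}, this gives~\ref{fib_it}.
The claim~\ref{sympl_it} is part of Proposition~\ref{adapted_prp}.

Let $\la\in\R^+$ and $x\in U_I$. Then $F_\la(x)=p_I(x,z)$ for some $z\in(\R^+)^I$, and so
$\mu_{\cZ;I}(F_\la(x))=\mu_I(x)$. Since $U_I'$ is $\T_I$-invariant, $F_\la(x)\in\cZ_I'$ if and only if
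$x\in U_I'$. For $x\in U_I'$ and $g\in\T_I$, the point $g\cdot F_\la(x)=p_I(gx,z)$ lies both in
$\pi^{-1}(\la)$ and on the positive ray over~$gx$. It is therefore $F_\la(gx)$. This proves~\ref{iso_it}.
\end{proof}

\begin{rmk}
The objects constructed above are those of~\cite{TZ}; this is not used in the proofs.
The manifold in~\cite{TZ} is glued by the extension maps from the parts of the quotients~$Q_I$ lying over the
original sets~$U_I$. These parts cover our~$\cZ$, by the argument used for the sets~$\cZ_J'$.
The two manifolds and their divisors are thus the same, and the Hamiltonian configuration of~\cite{TZ} is
the restriction of~$\sC_\cZ$ to this cover.

The map $\pi'$ of \cite[Section~5.2]{TZ} satisfies~\ref{A1_it}. Since $|\nd z_i/\nd s|=1/|z_i|$ along a ray,
$$\frac{\nd}{\nd s}\log|\pi'|=\sum_{i\in I}|z_i|^{-2}+O\Big(\sum_{i\in I}|z_i|^{-1}\Big)$$
locally uniformly on~$L_I$. This is positive near~$X_\eset$. On a neighborhood of~$X_\eset$, the maps
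$(1-\tau)\pi+\tau\pi'$ thus satisfy~\ref{A1_it} and their absolute values have positive derivatives along rays.
By the proof of Proposition~\ref{adapted_prp}, applied locally, they are submersions outside~$X_\prt$ with
symplectic fibers over~$\C^*$. Restricted to the preimages of a small disk, they show that $\pi'$ also
represents~$\fh_t$.
\end{rmk}

\end{document}
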